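\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Convergence for damped Klein-Gordon equations]{An elementary proof of convergence for damped Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq, Raugel and Schlag proved that a radial solution of a damped, energy subcritical Klein-Gordon equation converges to an equilibrium unless it blows up in finite time. We give a short proof by energy methods. Its main step bounds the gradient of the energy at any instant by the dissipation over a unit time interval. The proof covers the whole subcritical range at once, and it shows that global solutions are bounded even without radial symmetry. The original statement also lists dimension one. We show that it is false there, and that it becomes true with weak convergence.
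\end{abstract}

\maketitle

\section{Introduction}

Solutions of focusing Klein-Gordon equations may decay, blow up, or stay near a stationary state. With damping the energy decreases, and one expects every global solution to settle down. The model is
\begin{equation}\label{model}
u_{tt}+2\alpha u_t-\Delta u+u-|u|^{\theta-1}u=0,\qquad \alpha>0,\quad 1<\theta<\theta^*,
\end{equation}
on $\R^d$, where $\theta^*=\frac{d+2}{d-2}$ if $d\ge3$ and $\theta^*=\infty$ if $d\le 2$. The phase space is $\cH=H^1(\R^d)\times L^2(\R^d)$, with radial subspace $\cH_{rad}$, and we write $\vec u=(u,u_t)$.

The energy has no sign, so even the boundedness of global solutions requires proof. Under restrictions on $\theta$ it was obtained by Cazenave \cite{Caz} for $\alpha=0$ and by Feireisl \cite{Fei} for $\alpha>0$; see Perrin \cite{Per} for bounded domains. For radial data, Burq, Raugel and Schlag \cite{BRS1} reached all subcritical powers and proved much more.

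\begin{theorem}[\cite{BRS1}]\label{thm:model}
Let $2\le d\le6$. A solution of \eqref{model} with data in $\cH_{rad}$ either blows up in finite positive time or converges in $\cH$ to an equilibrium as $t\to+\infty$.
\end{theorem}

Their main theorem concerns the more general equation
\begin{equation}\label{KG}
u_{tt}+2\alpha u_t-\Delta u+u-f(u)=0 .\tag*{$(KG)_\alpha$}
\end{equation}
Throughout, $\alpha>0$, $f\in C^1(\R)$, $f(0)=0$ and $F(y)=\int_0^yf$. We assume that there are $\gamma>0$ and $0<\beta<\theta-1<\theta^*-1$ such that
\begin{align}
2(1+\gamma)\int_{\R^d}F(v)\,dx&\le\int_{\R^d}vf(v)\,dx &&\text{for all } v\in H^1(\R^d),\tag{H.1}\label{H1}\\
|f'(y)|&\le C\max\big(|y|^\beta,|y|^{\theta-1}\big)&&\text{for all } y\in\R.\tag{H.2}\label{H2}
\end{align}
In \cite{BRS1} it is also assumed that $f$ is odd and that $f'$ is H\"older continuous. We need neither assumption. Theorem~\ref{thm:model} is a special case of the following result, which we reprove here.

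\begin{theorem}\label{thm:main}
Let $2\le d\le 6$ and assume \eqref{H1} and \eqref{H2}. The solution of \ref{KG} with any given data in $\cH_{rad}$
\begin{enumerate}
\item either blows up in finite time,
\item or is global and converges in $\cH$, as $t\to+\infty$, to an equilibrium $(Q,0)$.
\end{enumerate}
\end{theorem}

The condition $d\le6$ serves only to quote the local Cauchy theory. We also prove that global solutions are bounded without any symmetry (Proposition~\ref{prop:bounded}). In the full subcritical range this was left undecided in \cite{LZ} and is mentioned as open in \cite[Section 2.1]{IN}.

The statement in \cite[Theorem 1.2]{BRS1} includes $d=1$. However, the proof there uses the compactness of the radial Sobolev embedding, which fails on the line, and \cite{CMY} quotes the result for $d\ge2$ only. That case cannot be proved, as part (2) of the next theorem shows.

\begin{theorem}\label{thm:line}
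Let $d=1$, so that radial means even.
\begin{enumerate}
\item Under \eqref{H1} and \eqref{H2}, for every even global solution there is an equilibrium $(Q,0)$ such that $u(t)\rightharpoonup Q$ weakly in $H^1$ and $u_t(t)\to0$ in $L^2$.
\item For $f(y)=|y|y$, which satisfies all the hypotheses of \cite{BRS1}, and for every $\alpha>0$, some even global solution does not converge in $\cH$.
\end{enumerate}
\end{theorem}

Part (2) is to be expected from the multi-solitons that C\^ote, Martel and Yuan \cite{CMY} construct for $\theta>2$. We give an independent topological proof.

\medskip

We know of two earlier proofs of convergence. The one in \cite{BRS1} finds a limit point by means of Strichartz estimates and a linear observation inequality. It then constructs invariant manifolds and foliations, and applies a theorem of Brunovsk\'y and Pol\'a\v cik \cite{BP}. The one in \cite{BRS2}, which also allows slowly vanishing damping, combines a \L ojasiewicz-Simon inequality with a modified Lyapunov functional. The range $d=3$, $4<\theta<5$ needs a separate argument there, based on Strichartz estimates and a further observability inequality.

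We replace these tools by a single estimate. Write the equation as $u_{tt}+2\alpha u_t+J'(u)=0$, where $J$ is the static energy. As long as $u$ stays in a ball of $H^1$,
\begin{equation}\label{intro:obs}
\|u_t(t)\|_{L^2}+\|J'(u(t))\|_{H^{-1}}\le C\Big(\int_t^{t+1}\|u_t(s)\|_{L^2}^2\,ds\Big)^{1/2}.
\end{equation}
The reason is that, by subcriticality, $J$ becomes convex on such a ball after adding a multiple of the squared $L^2$ norm, and the dissipation controls motion in $L^2$. The equation is neither differentiated nor linearized along the solution. Boundedness and compactness follow from \eqref{intro:obs} in a few lines. For convergence, we compare $u(t)$ with a limit point of the same trajectory that has the same coordinate along the kernel of the linearized operator. No manifold has to be constructed.

We have not found \eqref{intro:obs}, or this proof of it, in the literature. The other ideas have known sources. Lemma~\ref{lem:concave} is Levine's concavity argument \cite{Lev}, used for this equation in \cite{BRS1,CMY}. Integrating a convexity inequality in time is standard for gradient flows \cite{AGS}. Our way of excluding oscillations of the norm follows Fila's scheme for parabolic equations \cite{Fil}. That a one-dimensional kernel forces convergence goes back to Zelenyak \cite{Zel} and Hale and Raugel \cite{HR}. The closest argument to ours is that of Haraux and Jendoubi \cite{HJ}, who derive this from a \L ojasiewicz inequality with exponent $1/2$. Our last step is \L ojasiewicz's length estimate, carried out on unit time intervals as in Nakao's method \cite{Nak}.

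\medskip

Section~\ref{sec:basic} contains three elementary lemmas. Section~\ref{sec:proof} proves \eqref{intro:obs} and Theorem~\ref{thm:main}. Theorem~\ref{thm:line} is proved in the appendix, on which nothing else depends.

\section{Basic properties}\label{sec:basic}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\la\cdot,\cdot\ra$ for the pairing of $H^{-1}$ with $H^1$. Set
\[
\Phi(v)=\int_{\R^d}F(v)\,dx,\qquad J(v)=\tfrac12\|v\|_{H^1}^2-\Phi(v),\qquad E(t)=J(u(t))+\tfrac12\|u_t(t)\|^2 .
\]

\subsection{Local existence results}\label{sec:local}

By a \emph{solution} on an interval $I$ we mean a function $u\in C(I;H^1)\cap C^1(I;L^2)$ that satisfies \ref{KG} in the sense of distributions and obeys
\begin{equation}\label{energy}
E(t_1)-E(t_2)=2\alpha\int_{t_1}^{t_2}\|u_t(s)\|^2\,ds,\qquad t_1,t_2\in I .
\end{equation}
By the equation, $u\in C^2(I;H^{-1})$. A solution is \emph{global} if $I=[0,\infty)$.

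The flow in Theorem~\ref{thm:main} is defined by the classical Cauchy theory; see \cite{GV}, and \cite[Theorem 2.3]{BRS1} for a statement with damping. For $d\le6$, each datum in $\cH$ generates a maximal solution on an interval $[0,T^*)$. It is unique, within the class $L^{\theta^*}_{loc}L^{2\theta^*}_x$ if $d\ge3$. It depends continuously on the datum on compact subintervals, and it is radial if the datum is. If $T^*<\infty$, then $\|\vec u(t)\|_\cH$ is unbounded, which is alternative (1).

This is the usual contraction argument in $Y=\{\vec u\in C([0,T];\cH)\}$, with the norm of $L^{\theta^*}_tL^{2\theta^*}_x$ added when $d\ge3$. It uses the energy and Strichartz estimates for a source term in $L^1_tL^2_x$, and the following consequence of \eqref{H2} and H\"older's inequality, valid for $T\le1$ and some $\eta>0$:
\[
\|f(u)-f(v)\|_{L^1_tL^2_x}\le CT^\eta\big(1+\|u\|_Y+\|v\|_Y\big)^{\theta-1}\|u-v\|_Y .
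\]
The proof of Theorem~\ref{thm:main} makes no further use of this theory. We will show that every radial global solution in the above sense converges, in any dimension $d\ge2$.

\subsection{The functionals $J$ and $K_0$}

Let $X=L^{p_1}\cap L^{p_2}$, where $p_1=\beta+2$ and $p_2=\theta+1$. Both exponents lie in $(2,\theta^*+1)$. By the Gagliardo-Nirenberg inequality there is $a\in(0,1)$ with
\begin{equation}\label{GN}
\|h\|_X\le C\|h\|^a\|h\|_{H^1}^{1-a}.
\end{equation}
For $d\ge2$, the embedding $H^1_{rad}\subset X$ is compact (Strauss \cite{Str}).

\begin{lemma}\label{lem:J}
The functional $\Phi$ is of class $C^2$ on $X$. Hence $J\in C^2(H^1)$, with $J'(v)=-\Delta v+v-f(v)$. If $\|v\|_{H^1},\|w\|_{H^1}\le R$, then
\begin{gather}
|\Phi(w)-\Phi(v)|\le C_R\|w-v\|^a,\label{holder}\\
-C_R\|w-v\|^2\le J(w)-J(v)-\la J'(v),w-v\ra\le C_R\|w-v\|_{H^1}^2.\label{taylor}
\end{gather}
\end{lemma}

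\begin{proof}
Using a cutoff, write $f=f_1+f_2$ with $f_i(0)=0$ and $|f_i'(y)|\le C|y|^{p_i-2}$. The Nemytskii map $v\mapsto f_i'(v)$ from $L^{p_i}$ to $L^{p_i/(p_i-2)}$ is continuous, and bounded on bounded sets. By H\"older's inequality, $\Phi$ is $C^2$ on $X$, and $\Phi$, $\Phi'$, $\Phi''$ are bounded on bounded sets. With \eqref{GN}, this gives \eqref{holder}.

Put $h=w-v$. By Taylor's formula, the middle term of \eqref{taylor} equals $\frac12\|h\|_{H^1}^2+O(\|h\|_X^2)$. By \eqref{GN} and Young's inequality, the error is at most $\frac12\|h\|_{H^1}^2+C_R\|h\|^2$ in absolute value.
\end{proof}

For the Nehari functional $K_0(v)=\la J'(v),v\ra$, hypothesis \eqref{H1} reads
\begin{equation}\label{AR}
K_0(v)+\gamma\|v\|_{H^1}^2\le2(1+\gamma)J(v).
\end{equation}

\begin{lemma}\label{lem:concave}
If $u$ is a global solution, then $E(t)\ge0$ for all $t$, and $\liminf_{t\to\infty}\|\vec u(t)\|_\cH<\infty$.
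\end{lemma}

\begin{proof}
Suppose not. Since $\|\vec u\|_\cH^2=2E+2\Phi(u)$, either $E$ becomes negative or $\|u(t)\|_{H^1}\to\infty$. In both cases, after a translation in time, there is $c>0$ such that $\gamma\|u(t)\|_{H^1}^2-2(1+\gamma)E(0)\ge c$ for all $t\ge0$. Let
\[
y(t)=\tfrac12\|u(t)\|^2+\alpha\int_0^t\|u\|^2\,ds,\qquad z(t)=\|u_t(t)\|^2+2\alpha\int_0^t\|u_t\|^2\,ds .
\]
The equation, \eqref{AR} and \eqref{energy} give
\[
y''=\|u_t\|^2-K_0(u)\ge(2+\gamma)\|u_t\|^2+\gamma\|u\|_{H^1}^2-2(1+\gamma)E(t)\ge(2+\gamma)z+c .
\]
In particular $y'$ and $y$ tend to $+\infty$. By the Cauchy-Schwarz inequality,
\[
\big(y'-\alpha\|u(0)\|^2\big)^2=\Big((u,u_t)+2\alpha\int_0^t(u,u_t)\,ds\Big)^2\le2yz .
\]
Therefore $yy''\ge(1+\gamma/4)(y')^2$ for large $t$. So $y^{-\gamma/4}$ is positive and concave on a half-line and tends to $0$, which is impossible.
\end{proof}

\subsection{Spectral properties}

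\begin{lemma}\label{lem:kernel}
Let $Q\in H^1_{rad}$. The kernel of $\cL=J''(Q)=-\Delta+1-f'(Q)$ in $H^1_{rad}$ has dimension at most one. Let $\phi$ span it, with $\phi=0$ if it is trivial. There are $r,C>0$ such that, for all $v,w$ in the ball $B=\{v\in H^1_{rad}:\|v-Q\|_{H^1}\le r\}$,
\begin{equation}\label{inverse}
\|v-w\|_{H^1}\le C\big(\|J'(v)-J'(w)\|_{H^{-1}}+|(v-w,\phi)|\big).
\end{equation}
\end{lemma}

\begin{proof}
As a function of $\varrho=|x|>0$, $Q$ is continuous. Two elements $h_1,h_2$ of the kernel thus solve a second order linear ODE with continuous coefficients on $(0,\infty)$, and $\varrho^{d-1}(h_1h_2'-h_1'h_2)$ is constant. This function is also integrable on $(0,\infty)$, because $h_1,h_2\in H^1(\R^d)$. So it vanishes, and $h_1,h_2$ are linearly dependent.

Each $f_i'(Q)$ is a limit in $L^{p_i/(p_i-2)}$ of test functions. By Rellich's theorem, multiplication by $f'(Q)$ is therefore compact from $H^1$ to $H^{-1}$. It follows that
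\[
\|h\|_{H^1}\le C_0\big(\|\cL h\|_{H^{-1}}+|(h,\phi)|\big),\qquad h\in H^1_{rad}.
\]
Indeed, otherwise there are unit vectors $h_n$ with $\cL h_n\to0$ and $(h_n,\phi)\to0$. Along a subsequence, $h_n=(1-\Delta)^{-1}(\cL h_n+f'(Q)h_n)$ converges in $H^1$ to a unit vector of the kernel orthogonal to $\phi$, which is absurd.

Finally, $J''$ is continuous, so $\|J'(v)-J'(w)-\cL(v-w)\|_{H^{-1}}\le(2C_0)^{-1}\|v-w\|_{H^1}$ on $B$ if $r$ is small. This gives \eqref{inverse}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{An observation inequality}

No symmetry is needed here, and $d\ge1$ is arbitrary.

\begin{proposition}\label{prop:obs}
Let $u$ be a solution on a closed interval $I$ of length one. Assume that $\|u\|_{H^1}\le R$ on $I$ and that $\delta:=\big(\int_I\|u_t\|^2\,ds\big)^{1/2}\le1$. Then
\[
\|u_t(t)\|+\|J'(u(t))\|_{H^{-1}}\le C\delta\qquad\text{for every }t\in I,
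\]
where $C$ depends only on $R$, $\alpha$, $f$ and $d$.
\end{proposition}

\begin{proof}
Fix $t\in I$ and $h\in H^1$ with $\|h\|_{H^1}=\lambda\in(0,1]$. For $s\in I$ put $w(s)=u(t)+h-u(s)$. Then $\|w(s)\|\le\delta+\lambda$, and $E(s)\ge E(t)-2\alpha\delta^2$ by \eqref{energy}. The lower bound in \eqref{taylor}, at the base point $u(s)$, gives
\begin{equation}\label{convex}
J(u(t)+h)\ge E(t)-\tfrac12\|u_t(s)\|^2+\la J'(u(s)),w(s)\ra-C(\delta+\lambda)^2 .
\end{equation}
Let $\rho\ge0$ be a translate of a fixed smooth function of integral one, supported in the interior of $I$. Since $J'(u)=-u_{tt}-2\alpha u_t$ and $w'=-u_t$, an integration by parts yields
\[
\int_I\rho\,\la J'(u),w\ra\,ds=\int_I(\rho'-2\alpha\rho)(u_t,w)\,ds-\int_I\rho\,\|u_t\|^2\,ds=O\big((\delta+\lambda)^2\big).
\]
Averaging \eqref{convex} against $\rho(s)\,ds$, we obtain
\[
J(u(t)+h)\ge E(t)-C(\delta+\lambda)^2 .
\]
On the other hand, the upper bound in \eqref{taylor}, at the base point $u(t)$, gives
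\[
J(u(t)+h)\le E(t)-\tfrac12\|u_t(t)\|^2+\la J'(u(t)),h\ra+C\lambda^2 .
\]
Compare the two bounds and take the supremum over all $h$ of norm $\lambda$:
\[
\tfrac12\|u_t(t)\|^2+\lambda\|J'(u(t))\|_{H^{-1}}\le C(\delta+\lambda)^2 .
\]
Now choose $\lambda=\delta$. If $\delta=0$, divide by $\lambda$ and let $\lambda\to0$ instead.
\end{proof}

\subsection{Boundedness and convergence along a subsequence}

Let $u$ be a global solution. By Lemma~\ref{lem:concave}, $E(t)$ decreases to a limit $\ell\ge0$. Put
\[
e(t)=E(t)-\ell,\qquad \delta(t)=\Big(\int_t^{t+1}\|u_t(s)\|^2\,ds\Big)^{1/2}.
\]
Then $2\alpha\delta(t)^2=e(t)-e(t+1)$, so $e(t)$ and $\delta(t)$ tend to $0$.

\begin{proposition}\label{prop:bounded}
Every global solution, radial or not, is bounded in $\cH$.
\end{proposition}

\begin{proof}
Let $N(t)=\|\vec u(t)\|_\cH^2=2E(t)+2\Phi(u(t))$. By Lemma~\ref{lem:concave}, we can choose $M>\liminf_{t\to\infty}N(t)$ with $\gamma M>2(1+\gamma)\ell$. If $N$ is unbounded, there are intervals $[a_n,b_n]$, with $a_n\to\infty$, such that
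\[
N(a_n)=M,\qquad N(b_n)=M+1,\qquad N\le M+1\ \text{ on }[a_n,b_n].
\]
If $b_n\le a_n+1$, then $\|u(b_n)-u(a_n)\|\le\delta(a_n)$. As $E$ is nonincreasing, \eqref{holder} gives
\[
1=N(b_n)-N(a_n)\le2\Phi(u(b_n))-2\Phi(u(a_n))\le C\delta(a_n)^a,
\]
which fails for large $n$. Hence $b_n>a_n+1$ for large $n$, and Proposition~\ref{prop:obs} applies on $[a_n,a_n+1]$. It shows that $\|u_t(a_n)\|\to0$ and $K_0(u(a_n))\to0$. Letting $n\to\infty$ in \eqref{AR} with $v=u(a_n)$, we find $\gamma M\le2(1+\gamma)\ell$, a contradiction.
\end{proof}

Proposition~\ref{prop:obs} now applies on all late unit intervals with one constant:
\begin{equation}\label{grad}
\|u_t(t)\|+\|J'(u(t))\|_{H^{-1}}\le C\delta(t)\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
From here on, $u$ is radial and $d\ge2$.

\begin{lemma}\label{lem:compact}
Every sequence $t_n\to\infty$ has a subsequence along which $u(t_n)$ converges in $H^1$. Each such limit $Q$ satisfies $J'(Q)=0$ and $J(Q)=\ell$.
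\end{lemma}

\begin{proof}
By the compact embedding, a subsequence of $u(t_n)$ converges in $X$. Then $f(u(t_n))=\Phi'(u(t_n))$ converges in $X^*$, hence in $H^{-1}$. By \eqref{grad},
\[
u(t_n)=(1-\Delta)^{-1}\big(J'(u(t_n))+f(u(t_n))\big)
\]
converges in $H^1$. The last assertion follows from \eqref{grad} and $E(t)\to\ell$.
\end{proof}

\subsection{Convergence property}

Fix one limit $Q$ as in Lemma~\ref{lem:compact}, and take $\phi$, $r$ and $B$ from Lemma~\ref{lem:kernel}. In view of \eqref{grad}, it remains to prove that $u(t)\to Q$ in $H^1$. Suppose not, and decrease $r$ so that $r<\limsup_{t\to\infty}\|u(t)-Q\|_{H^1}$. Let
\[
\xi(t)=(u(t)-Q,\phi).
\]

\medskip\noindent{\bf Step 1: $\xi$ crosses a fixed interval infinitely often.}
Choose $a_n\to\infty$ with $u(a_n)\to Q$. For large $n$, let $b_n$ be the first time after $a_n$ at which $\|u(b_n)-Q\|_{H^1}=r$. Then $\xi(a_n)\to0$. By \eqref{inverse} with $w=Q$ and \eqref{grad}, we have $r\le C|\xi(b_n)|+o(1)$. After passing to a subsequence, and changing the sign of $\phi$ if necessary, there is $\kappa>0$ with $\xi(a_n)<\kappa$ and $\xi(b_n)>2\kappa$ for all $n$. So there are compact intervals $I_n\subset[a_n,b_n]$ such that
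\[
u(I_n)\subset B,\qquad \xi(I_n)=[\kappa,2\kappa].
\]

\medskip\noindent{\bf Step 2: during a crossing, $e\le C\delta^2$.}
Each $\sigma\in[\kappa,2\kappa]$ is a value of $\xi$ on every $I_n$. Lemma~\ref{lem:compact} therefore provides $Q_\sigma\in B$ with
\[
(Q_\sigma-Q,\phi)=\sigma,\qquad J'(Q_\sigma)=0,\qquad J(Q_\sigma)=\ell .
\]
Let $t\in I_n$, with $n$ large, and take $\sigma=\xi(t)$. Then $(u(t)-Q_\sigma,\phi)=0$, so \eqref{inverse} and \eqref{grad} give $\|u(t)-Q_\sigma\|_{H^1}\le C\delta(t)$. By \eqref{taylor} at the base point $Q_\sigma$, and \eqref{grad} again,
\begin{equation}\label{loj}
e(t)=J(u(t))-J(Q_\sigma)+\tfrac12\|u_t(t)\|^2\le C\delta(t)^2,
\end{equation}
with $C$ independent of $t$ and $n$.

\medskip\noindent{\bf Step 3: late crossings are impossible.}
For $t\in I_n$,
\[
2\alpha\delta(t)^2=e(t)-e(t+1)\le2\sqrt{e(t)}\,\big(\sqrt{e(t)}-\sqrt{e(t+1)}\big).
\]
Together with \eqref{loj}, this yields $\delta(t)\le C\big(\sqrt{e(t)}-\sqrt{e(t+1)}\big)$. Let $c_n=\min I_n$, and sum over the points $t=c_n,\,c_n+1,\dots$ that lie in $I_n$. The sum telescopes, and we get
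\[
\kappa\le\int_{I_n}|\xi'|\,dt\le\|\phi\|\int_{I_n}\|u_t\|\,dt\le\|\phi\|\sum_{0\le k\le|I_n|}\delta(c_n+k)\le C\sqrt{e(c_n)}\longrightarrow0 .
\]
This contradiction proves Theorem~\ref{thm:main}.\qed

\appendix
\section{The one-dimensional case}

\begin{proof}[Proof of Theorem~\ref{thm:line}(1)]
Proposition~\ref{prop:bounded} and \eqref{grad} hold for $d=1$. So $u_t(t)\to0$ in $L^2$, and every sequence $t_n\to\infty$ has a subsequence along which $u$ converges, weakly in $H^1$ and locally uniformly, to an even solution $Q\in H^1$ of $Q''=Q-f(Q)$. Such a solution has $Q'(0)=0$, so it is determined by $Q(0)$. It also satisfies $(Q')^2=Q^2-2F(Q)$.

Suppose that two such solutions satisfy $0<Q_1(0)<Q_2(0)$. Then $Q_2(x_0)=Q_1(0)$ for some $x_0>0$, and the first integral gives $Q_2'(x_0)=0$. Thus $Q_2$ is symmetric about both $0$ and $x_0$, hence periodic, which is absurd. The same argument applies to negative values, so there are at most three even equilibria. The limit points of the bounded continuous function $t\mapsto u(t,0)$ form an interval, which must therefore be a single point. Hence the weak limit $Q$ is unique.
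\end{proof}

For part (2) we use the Borsuk-Ulam theorem in the following form \cite[\S4]{Dei}: if $U\subset\R^2$ is a bounded, open, symmetric neighborhood of $0$, then every odd continuous map $\partial U\to\R$ has a zero. Applying it to the boundary of a basin of attraction is a known device for parabolic flows; see for instance \cite{WW}.

\begin{proof}[Proof of Theorem~\ref{thm:line}(2)]
For $f(y)=|y|y$, the hypotheses hold with $\theta=2$ and $\gamma=\beta=\frac12$. The even equilibria are $0$ and $\pm Q$, where $Q(x)=\frac32\cosh^{-2}(x/2)$. If $h\in H^1$ is even and $\cL h=0$, then its Wronskian with $Q'$ is constant and integrable, hence zero. At $x=0$ this gives $h(0)Q''(0)=0$. So $h(0)=h'(0)=0$, and $h=0$. Lemma~\ref{lem:kernel} thus holds with $\phi=0$: there is a closed ball $B\subset H^1_{rad}$ around $Q$, of radius $r$ and not containing $-Q$, such that
\begin{equation}\label{nondeg}
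\|v-Q\|_{H^1}\le C\|J'(v)\|_{H^{-1}},\qquad v\in B.
\end{equation}

Assume that every even global solution converges in $\cH$. By part (1), its limit is $0$ or $(\pm Q,0)$. Let $A\subset\cH_{rad}$ be the set of data whose solution is global and tends to $0$. We will use the bound $\Phi(v)\le\frac13\|v\|_{H^1}\|v\|^2$. It implies that $E\ge\frac1{16}$ when $\|\vec u\|_\cH=\frac12$. So a solution that enters the open set $\{\|\vec u\|_\cH<\frac12,\ E<\frac1{16}\}$ stays there and is global. It tends to $0$, because $\|Q\|_{H^1}>\frac12$. By continuous dependence, $A$ is open.

Let $P$ be a two-dimensional space of even data of the form $(v,0)$, and let $U=A\cap P$. This is an open symmetric neighborhood of $0$ in $P$. It is bounded by Lemma~\ref{lem:concave}, since large elements of $P$ have negative energy.

Consider a solution with datum on $\partial U$. By continuous dependence, $E\ge0$ on $[0,T^*)$. If $T^*$ were finite, \eqref{energy} would bound $\|u(t)\|$. Then $\|\vec u\|_\cH^2\le2E(0)+C\|u\|_{H^1}$ would bound $\vec u$, which is impossible. So the solution is global. Its datum is not in $A$, so it converges to $(\epsilon Q,0)$ with $\epsilon=\pm1$. This defines an odd map $\epsilon:\partial U\to\{\pm1\}$. We show that $\epsilon$ is locally constant, which contradicts the Borsuk-Ulam theorem.

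By symmetry, it suffices to consider a datum with $\epsilon=1$. Given a small $\eta>0$, choose $T$ such that $E(T)<J(Q)+\eta$ and such that $u([T,T+1])$ lies in the interior of $B$. A solution $\tilde u$ with nearby datum on $\partial U$ has the same two properties. Its energy never falls below $J(\pm Q)=J(Q)$, so $2\alpha\int_T^\infty\|\tilde u_t\|^2\,dt\le\eta$. Suppose that $\tilde u$ reaches $\partial B$ at a first time $t>T+1$. Then Proposition~\ref{prop:obs} on $[t-1,t]$ and \eqref{nondeg} give $r\le C\sqrt\eta$, with $C$ independent of $\eta$. This is false for small $\eta$. Hence $\tilde u$ stays in $B$, and its sign is also $\epsilon=1$.
\end{proof}

\end{document}
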